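\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HCF}{HCF}
\DeclareMathOperator{\rank}{rank}
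\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title{Fronts and pulses in nonlocally coupled systems\\ with slowly decaying kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider travelling waves in nonlocal gradient systems of the form
\[
G(u)\,\partial_t u = DS(u)^T \mu * S(u) + \nabla F(u), \qquad u(t,x)\in\R^d .
\]
For exponentially localised kernels $\mu$, Bakker and van den Berg constructed a Floer homology that forces the existence of fronts. We construct a homology with the same role, and with arbitrary coefficients, for every self-adjoint kernel of finite mass. On an isolating block it equals the relative homology of the block, with no smallness condition on the coupling. It yields Morse relations in each degree, and it identifies states that are joined to a front at every nonzero wave speed, with bounds on the energy of the front. We also determine how much decay ensures that all nonconstant bounded waves are fronts. None is needed when the constant states are hyperbolic. In general a finite moment of order $1/2$ suffices, and this exponent is sharp: a smooth system whose kernel has finite moments of all lower orders can carry a travelling pulse.
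\end{abstract}

\paragraph{\footnotesize 2020 Mathematics Subject Classification.}
{\footnotesize Primary: 37B30, 45J05; Secondary: 35C07, 37L60.}

\section{Introduction}

Models in which distant sites interact lead to evolution equations with a convolution in place of a Laplacian. When the interaction is reciprocal, the equation is formally a gradient flow. One then expects its travelling waves to be fronts, organised by the Morse theory of a potential on $\R^d$. We ask how fast the interaction must decay for this picture to be correct. The equations are
\begin{equation}\label{eq:evolution}
G(u)\,\partial_t u = DS(u)^T \mu * S(u) + \nabla F(u), \qquad u(t,x)\in\R^d,\quad x\in\R,
\end{equation}
where $G$ is a Riemannian metric and $\mu$ is a matrix-valued measure. Two standard models have this form.

\begin{example}[Neural fields]\label{ex:neural}
Let $\sigma(u)=(\sigma_1(u_1),\dots,\sigma_d(u_d))$, with each $\sigma_i$ bounded and $C^2$, and $\sigma_i'>0$. The equation $\partial_t u=-u+\mu*\sigma(u)$ of \cite{Amari,EM} corresponds to $S=\sigma$, $G=D\sigma$ and $F(u)=-\sum_i\int_0^{u_i}t\sigma_i'(t)\,dt$.
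\end{example}

\begin{example}[Nonlocal reaction-diffusion]
The choice $S(u)=u$, $G=I$ gives $\partial_t u=\mu*u+\nabla F(u)$, which includes the phase transition model of \cite{BFRW}. Atoms of $\mu$ describe lattice couplings.
\end{example}

The profile of a travelling wave satisfies an equation with both advanced and retarded terms, so there is no initial value problem. Bakker and Scheel \cite{BS} found a Lyapunov function for such equations when the kernel has a finite first moment. They deduced that bounded waves are constant or heteroclinic, and used the Conley index to obtain fronts in neural fields with sign-changing kernels. Bakker and van den Berg \cite{BvdB} then developed the Conley--Floer homology $\HCF_*$, with $\Z_2$ coefficients, for exponentially localised kernels. They computed it on isolating blocks when the coupling is dominated by the local term \cite[Theorem 8.3]{BvdB}. They also proved \cite[Theorem 9.1]{BvdB} that
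\begin{equation}\label{eq:old}
2\cdot\#\{\text{fronts}\}\ \geq\ \#\{\text{hyperbolic constant solutions}\}-\rank\HCF_* .
\end{equation}
These two papers are the closest to the present one. For related Fredholm and centre manifold theory, see \cite{CS}.

Several of our tools are borrowed. Trading exponential kernels for differential equations is the linear chain trick \cite{MacDonald}, and approximation of general kernels in this way is studied in \cite{IT}. The use of Conley theory for nonlocal fronts follows \cite{BS}, and fronts for an ill-posed equation are obtained as limits of finite-dimensional connecting orbits in \cite{Scheel}. Defining an index by approximation and desuspension goes back to \cite{GIP,Manolescu}. That energy arriving from infinity can sustain motion in a formally gradient system was shown, for local equations in dimension three and higher, in \cite{GS}.

\subsection{Outline of main results}

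Substitute $u(x-ct)$ in \eqref{eq:evolution}. If $c\ne0$, we may reflect $x$ if necessary and absorb $|c|$ into $G$. This gives
\begin{equation}\label{eq:TW}\tag{TW}
u'+\Phi(u)=0,\qquad \Phi(u)=G(u)^{-1}\big(DS(u)^T\mu*S(u)+\nabla F(u)\big).
\end{equation}
The constant solutions are the critical points of
\[
h(z)=\tfrac12S(z)\cdot\tmu S(z)+F(z),\qquad \tmu=\mu(\R),
\]
which does not depend on $c$. The energy of $u$ is $\calE(u)=\int_\R u'\cdot G(u)u'\,dx$. Our standing assumption on $\mu$ is only that it is self-adjoint and has finite mass.

\paragraph{Gradient-like dichotomy.}
The first result summarises Theorems \ref{thm:dichotomy} and \ref{thm:pulse}.

\begin{theorem*}
Suppose that the critical points of $h$ are nondegenerate, or that $\int|y|^{1/2}\,|\mu|(dy)<\infty$. Then every bounded solution of \eqref{eq:TW} is a constant or a front, and its energy equals the drop in $h$. On the other hand, there is a smooth system with $\int|y|^{\alpha}\,|\mu|(dy)<\infty$ for all $\alpha<1/2$ that has a nonconstant homoclinic solution.
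\end{theorem*}

The dichotomy also holds for all kernels with monotone tails, however heavy.

\paragraph{Homology and Morse isomorphism.}
The topological theory survives even where the dichotomy fails. The next statement summarises Theorems \ref{thm:homology} and \ref{thm:iso} and Corollary \ref{cor:floer}.

\begin{theorem*}
Every isolating neighbourhood $U$ has homology groups $\calH_*(U,\Phi)$, with any coefficients, that are invariant under continuation. For every isolating block $B$ with exit set $B_-$ they equal $H_*(B,B_-)$. In the setting of \cite{BvdB}, the Conley--Floer homology of every isolating block is $H_*(B,B_-;\Z_2)$, whatever the size of the coupling.
\end{theorem*}

\paragraph{Forcing theorems.}
The last statement is part of Theorems \ref{thm:forcing} and \ref{thm:bars}.

\begin{theorem*}
Let $U$ be an isolating neighbourhood containing $n_k$ hyperbolic constant solutions of Morse index $k$. Then, over any field,
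\[
2\cdot\#\{\text{fronts in $U$, modulo translation}\}\ \geq\ \sum_k\max\{0,\,n_k-\dim\calH_k(U,\Phi)\}.
\]
Suppose that $h$ is Morse, with distinct critical values, on an isolating block. Then each bounded bar $(h(z_+),h(z_-))$ in its barcode forces a front leaving $z_-$ and a front arriving at $z_+$, each of energy at most $h(z_-)-h(z_+)$.
\end{theorem*}

For a neural field with finitely many homogeneous states, it follows that at each speed $c\ne0$ every hyperbolic state is an end state of a front, except possibly one global maximum of $h$.

We identify $\calH_*$ with $\HCF_*$ only on isolating blocks, which is the setting of all the applications in \cite{BvdB}. There our inequality strengthens \eqref{eq:old}. For other neighbourhoods we use isolation in the compact-open topology, whereas \cite{BvdB} uses uniform neighbourhoods, and we do not compare the two homologies.

\paragraph{Outline of the paper.}
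Section \ref{sec:setup} lists the hypotheses. The dichotomy is proved in Section \ref{sec:heteroclinic}, and the pulse is built in Section \ref{sec:pulse}. Section \ref{sec:homology} defines the homology and Section \ref{sec:iso} computes it on blocks. Section \ref{sec:application} contains the forcing theorems and their application to neural fields.

\section{Problem setup}\label{sec:setup}

\subsection{The class of equations}

The following two hypotheses are assumed throughout.

\begin{hypothesis}[$\mu$]
The kernel $\mu$ is a finite Borel measure on $\R$ with values in the real $D\times D$ matrices, and $\mu(-A)=\mu(A)^T$ for all Borel sets $A$.
\end{hypothesis}

\begin{hypothesis}[$S,G,F$]
The maps $S:\R^d\to\R^D$ and $F:\R^d\to\R$ are $C^2$. The map $G:\R^d\to\R^{d\times d}$ is $C^1$, with symmetric positive definite values.
\end{hypothesis}

We write $(\mu*v)(x)=\int\mu(dy)\,v(x-y)$. We also write $\mu(dy)=K(y)\,|\mu|(dy)$, where $|\mu|$ is the total variation, $\|K\|\le1$ and $K(-y)=K(y)^T$. The matrix $\tmu$ is symmetric, so $\Phi(z)=G(z)^{-1}\nabla h(z)$ for constant $z$. A critical point of $h$ is \emph{hyperbolic} if its Hessian is nondegenerate.

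The next hypothesis is assumed only where stated.

\begin{hypothesis}[T]
We have $\mu=\mu_1+N(y)\,dy$, where both summands satisfy ($\mu$), $N\in W^{1,1}$, and
\[
\int|y|^{1/2}\,|\mu_1|(dy)<\infty,\qquad \int|y|\,\|N'(y)\|\,dy<\infty .
\]
\end{hypothesis}

Integration by parts shows that (T) holds if, outside a compact set, $\mu$ has a $C^1$ density whose entries are monotone on each half-line.

\subsection{Bounded solutions and fronts}

Let $(\tau\cdot u)(x)=u(x+\tau)$. Denote by $\alpha(u),\omega(u)\subset\R^d$ the sets of accumulation points of $u(x)$ as $x\to-\infty$ and $x\to+\infty$.

\begin{lemma}\label{lem:compact}
A bounded solution $u$ of \eqref{eq:TW} is $C^2$, with $u'$ and $u''$ bounded. Every sequence of translates of $u$ has a subsequence converging in $C^1_{\rm loc}$ to a solution. If $\calE(u)<\infty$, then $u'(x)\to0$ as $|x|\to\infty$, and $\alpha(u)$, $\omega(u)$ are nonempty connected sets of critical points of $h$.
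\end{lemma}

\begin{proof}
The equation bounds $u'$, and differentiating it bounds $u''$. Compactness follows from the Arzel\`a--Ascoli theorem, and dominated convergence lets us pass to the limit in the convolution. A Lipschitz function in $L^2$ tends to zero, so in the finite energy case all limits of translates to infinity are constant solutions. The limit sets of a bounded curve are nonempty and connected.
\end{proof}

\begin{definition}[Fronts]
A \emph{front} is a bounded solution with $\calE(u)<\infty$ and $\alpha(u)\cap\omega(u)=\emptyset$. It \emph{leaves} $z$ if $\alpha(u)=\{z\}$, and it \emph{arrives at} $z$ if $\omega(u)=\{z\}$. In either case $z$ is an \emph{end state}.
\end{definition}

These are the generalised heteroclinics of \cite{BvdB}. If the critical points are isolated, a front has distinct limits at $\pm\infty$.

\section{Heteroclinic solutions}\label{sec:heteroclinic}

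Fix a bounded solution $u$ and put $v=S(u)$. Constants $C$ may depend on $u$, but not on the intervals considered. Define
\[
V_p(T)=\sup_{a\in\R}\int_a^{a+T}|u'|^p\,dx\quad(p=1,2),\qquad
\calF_\mu(a,b)=\int_a^b v'\cdot(\mu*v-\tmu v)\,dx .
\]
Multiplying \eqref{eq:TW} by $G(u)u'$ and integrating gives
\begin{equation}\label{eq:balance}
\int_a^b u'\cdot G(u)u'\,dx=h(u(a))-h(u(b))-\calF_\mu(a,b).
\end{equation}

\subsection{The energy flux}

In the next lemma $\mu$ is any kernel satisfying ($\mu$), not necessarily the one in the equation for $u$. The proof refines the nonlocal integration by parts of \cite{BS}.

\begin{lemma}\label{lem:flux}
\begin{enumerate}
\item[(1)] We have $|\calF_\mu(a,b)|\le C\int_{y>0}V_1(\min\{y,b-a\})\,|\mu|(dy)$.
\item[(2)] Suppose that $u'\in L^1$, or that $u'\in L^2$ and $\int|y|^{1/2}|\mu|(dy)<\infty$. Then $\calF_\mu(a,b)\to0$ as $a\to-\infty$ and $b\to\infty$.
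\item[(3)] If $\mu=N\,dy$ with $N$ as in {\rm(T)}, then $\calF_\mu$ is bounded. If moreover $u'\in L^2$, it tends to $0$ as $a\to-\infty$ and $b\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y>0$ and $K=K(y)$, put
\[
J_y(x)=v(x)\cdot K\big(v(x-y)-v(x)\big)+\int_{x-y}^x v(t+y)\cdot Kv'(t)\,dt .
\]
Then
\[
J_y'(x)=v'(x)\cdot\Big(K\big(v(x-y)-v(x)\big)+K^T\big(v(x+y)-v(x)\big)\Big),
\]
so that $\calF_\mu(a,b)=\int_{y>0}(J_y(b)-J_y(a))\,|\mu|(dy)$. We have the two bounds
\[
|J_y(x)|\le C\int_{x-y}^x|u'|,\qquad |J_y'(x)|\le C|u'(x)|,
\]
and together they give (1). In case (2), $J_y(x)\to0$ as $|x|\to\infty$ for each $y$. Also $|J_y|$ is bounded by $C\|u'\|_{L^1}$ or by $Cy^{1/2}\|u'\|_{L^2}$, so dominated convergence applies.

For (3), put
\[
J(x)=v(x)\cdot(N*v)(x)-\tfrac12v(x)\cdot\tmu v(x)-\iint_{t<x<t'}v(t)\cdot N'(t-t')v(t')\,dt\,dt' .
\]
This is bounded, since $\int|y|\,\|N'\|\,dy<\infty$. The integrand of the double integral is antisymmetric in $(t,t')$, because $N'(-y)=-N'(y)^T$. Hence the double integral has derivative $v\cdot(N'*v)$, and $\calF_\mu(a,b)=J(b)-J(a)$. If $v$ is replaced by a constant $v_0$, the double integral equals $\int_0^\infty v_0\cdot N(-t')v_0\,dt'=\frac12v_0\cdot\tmu v_0$, and $J$ vanishes. If $u'\in L^2$, then $v(x+\cdot)-v(x)\to0$ locally uniformly as $|x|\to\infty$. Dominated convergence now gives $J(x)\to0$.
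\end{proof}

\subsection{A bound on length in terms of energy}

\begin{lemma}\label{lem:length}
Suppose that all critical points of $h$ in the closure of $u(\R)$ are hyperbolic. Then $V_1(T)\le CV_2(T)$ for all $T>0$.
\end{lemma}

\begin{proof}
Let $Z$ be the finite set of these critical points, and put $\nu=\delta_0+|\mu|$. Differentiating \eqref{eq:TW} shows that $\psi=u'$ satisfies
\[
\psi'(t)+\int k_u(t,y)\,\psi(t-y)\,\nu(dy)=0 .
\]
The matrix $k_u(t,y)$ is bounded. It depends continuously on $u(t)$, $u(t-y)$ and $(\mu*v)(t)$, uniformly in $y$. Let $k_z(y)$ be the corresponding matrix for the constant solution $z\in Z$.

\emph{A Green's function.} The operator $A_z\psi=\psi'+(k_z\nu)*\psi$ has symbol $G(z)^{-1}(i\xi G(z)+H(\xi))$, where
\[
H(\xi)=D^2h(z)+DS(z)^T(\widehat\mu(\xi)-\tmu)DS(z).
\]
The matrix $H(\xi)$ is Hermitian by ($\mu$), so the symbol is invertible for real $\xi\ne0$. It is invertible at $\xi=0$ by hyperbolicity. Let $e(x)=e^{-x}\mathbf 1_{x>0}$. Then $e*A_z\psi=\psi+\varphi*\psi$, where $\varphi=e*(k_z\nu-I\delta_0)\in L^1$ and $\det(I+\widehat\varphi)$ has no real zeros.

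By Wiener's $1/f$ theorem \cite{Rudin}, applied to this determinant, $I\delta_0+\varphi$ has a convolution inverse in $I\delta_0+L^1$. Hence there is $\Gamma_z\in L^1$ with $\psi=\Gamma_z*A_z\psi$. That is,
\begin{equation}\label{eq:green}
\psi(x)=\iint\Gamma_z(s)\big(k_z(y)-k_u(x-s,y)\big)\psi(x-s-y)\,\nu(dy)\,ds .
\end{equation}

\emph{Points where $u$ is nearly constant.} Let $C_0$ bound $\|k_z-k_u\|$ for all $z\in Z$. Let $\kappa$ be the image under $(s,y)\mapsto s+y$ of the measure
\[
\big(\eps+C_0\mathbf 1_{\max\{|s|,|y|\}>\ell_0}\big)\sum_{z\in Z}\|\Gamma_z(s)\|\,ds\,\nu(dy).
\]
Choose $\eps$ small and $\ell_0$ large, so that $\kappa$ has mass at most $1/2$.

There are $\eta,\ell>0$ such that $\int_{x-\ell}^{x+\ell}|u'|^2\le\eta$ implies, for some $z\in Z$,
\[
\|k_z(y)-k_u(x-s,y)\|\le\eps\qquad\text{for }|s|,|y|\le\ell_0 .
\]
Otherwise there would be points $x_n$ violating the conclusion with $\int_{x_n-n}^{x_n+n}|u'|^2\le1/n$. A subsequence of $x_n\cdot u$ would converge locally uniformly to some $z\in Z$, contradicting the continuity of $k_u$.

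At points $x$ with $\int_{x-\ell}^{x+\ell}|u'|^2\le\eta$, formula \eqref{eq:green} gives $|\psi(x)|\le(\kappa*|\psi|)(x)$. Therefore, for every $x$,
\[
|\psi(x)|\le(\kappa*|\psi|)(x)+\frac{\|u'\|_\infty}{\eta}\int_{x-\ell}^{x+\ell}|u'|^2 .
\]
Integrating over an interval of length $T$ yields $V_1(T)\le\frac12V_1(T)+CV_2(T)$. Since $V_1(T)$ is finite, the lemma follows.
\end{proof}

\subsection{Gradient-like dichotomy}

\begin{theorem}\label{thm:dichotomy}
Let $u$ be a bounded solution of \eqref{eq:TW}. Assume that either
\begin{enumerate}
\item[(1)] all critical points of $h$ in the closure of $u(\R)$ are hyperbolic, or
\item[(2)] Hypothesis {\rm(T)} holds.
\end{enumerate}
Then the limits $h_\pm=\lim_{x\to\pm\infty}h(u(x))$ exist, and $\calE(u)=h_--h_+$. In particular $u$ is a constant or a front. In case {\rm(1)} we also have $u'\in L^1$.
\end{theorem}

\begin{proof}
In case (1), combine \eqref{eq:balance} with Lemmas \ref{lem:flux}(1) and \ref{lem:length}. We use $V_1(y)\le Cy$ for $y\le\rho$, and find
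\[
V_2(T)\le C(1+\rho)+C\,|\mu|\big((\rho,\infty)\big)\,V_2(T),
\]
with $C$ independent of $\rho$ and $T$. Taking $\rho$ large bounds $V_2$, and hence $V_1$. Thus $u'\in L^1$.

In case (2) we have $V_1(\min\{y,T\})\le y^{1/2}V_2(T)^{1/2}$. Apply Lemma \ref{lem:flux}(1) to $\mu_1$ and Lemma \ref{lem:flux}(3) to $N$. This gives $V_2(T)\le C+CV_2(T)^{1/2}$, so $u'\in L^2$.

In both cases Lemma \ref{lem:flux} shows that $\calF_\mu(a,b)\to0$. Hence $h(u(a))-h(u(b))\to\calE(u)$ as $a\to-\infty$ and $b\to\infty$ independently, which proves the identity. If $u$ is not constant, then $\alpha(u)$ and $\omega(u)$ lie in different level sets of $h$.
\end{proof}

\section{A travelling pulse}\label{sec:pulse}

We now show that the exponent $1/2$ in (T) cannot be lowered.

\begin{theorem}\label{thm:pulse}
Let $d=4$, $D=8$ and $G=I$. There are $C^\infty$ maps $S$, $F$ and a $C^\infty$ kernel $\mu=N\,dy$, with $N(y)=N(-y)=N(y)^T$ and
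\[
\int(1+|y|)^\alpha\|N(y)\|\,dy<\infty\qquad\text{for all }\alpha<\tfrac12,
\]
such that \eqref{eq:TW} has a nonconstant solution of finite energy with the same limit at $-\infty$ and $+\infty$.
\end{theorem}

The solution has a component $w\in\C$ that rotates with frequency $2^{-j}$ in a window near $x=4^j$. In each window, $w^2$ has the frequency that $w$ has in the preceding one, and the kernel couples these two signals. The windows act as an infinite train of gears, which carries a finite amount of energy in from infinity. This energy drives a second component $s$ once around a circle.

\begin{proof}
We first work with $(s,w)\in(\R/2\pi\Z)\times\C$, where $\C$ carries the inner product $\real(\bar w_1w_2)$.

\emph{The solution.} Let $s:\R\to(0,2\pi)$ be a smooth increasing diffeomorphism, equal to $1/\log|x|$ near $-\infty$ and to $2\pi-1/\log x$ near $+\infty$. Call $\varphi\in C^\infty(\R)$ \emph{flat} if $(x\partial_x)^k\varphi=O((\log|x|)^{-n})$ as $|x|\to\infty$, for all $k$ and $n$. For large $|x|$ we have $\partial_s=|x|\log^2|x|\,\partial_x$. So a flat function, regarded as a function of $s$, extends smoothly to the circle.

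For $j\ge0$ put
\[
I_j=4^j[\tfrac{19}{20},\tfrac{21}{20}],\qquad \xi_j=2^{-j},\qquad \rho_j=e^{-\sqrt j}.
\]
Choose real $r,\chi\in C_c^\infty(\inter I_0)$, with $r\not\equiv0$ and $\chi=1$ near the support of $r$. Define
\[
r_j(x)=\rho_jr(4^{-j}x),\qquad a_j(x)=\rho_j\chi(4^{-j}x),\qquad R_j=\int r_j^2=4^j\rho_j^2R_0,
\]
and let $w(x)=\sum_jr_j(x)e^{i\xi_jx}$. Both $s'$ and $w'$ are square integrable.

\emph{The system.} Define real numbers $\gamma$ and $\tau_j$ by
\begin{equation}\label{eq:tau}
\gamma R_0=\int (s')^2+\sum_j\int(r_j')^2,\qquad \tau_0=(1+\gamma)R_0,\qquad \tau_j=2\tau_{j-1}+\xi_jR_j .
\end{equation}
The sequence $2^{-j}\tau_j$ is bounded, because its increments are $\rho_j^2R_0$. Put
\[
\theta_j=2^{-j}\rho_j^{-2},\qquad \kappa_j=\frac{\theta_j}{\rho_{j+1}R_{j+1}},\qquad b_j=-\frac1{\theta_j}\Big(r_j'+\frac{i\tau_j}{R_j}r_j\Big).
\]
All derivatives of $x\mapsto b_j(4^jx)$ are $O(\rho_j)$. Hence, for $p\in\{0,1\}$, the functions
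\[
b^p=\sum_{j\equiv p\ (2)}b_j,\qquad a^p=\sum_{j\equiv p\ (2)}a_{j+1},\qquad e=i\gamma r_0(x)e^{ix}
\]
are flat. We regard them as smooth functions of $s$ and set
\[
S(s,w)=\big(\overline{b^p(s)}\,w,\ a^p(s)\,w^2\big)_{p=0,1}\in\C^4,\qquad F(s,w)=F_0(s)+\real\big(\overline{e(s)}\,w\big),
\]
with $F_0$ to be chosen.

Let $k\in C_c^\infty((\frac52,\frac72))$ be real and equal to $1$ on $[\frac{11}4,\frac{13}4]$. Let $N(y)$ act on the $p$-th pair of components by
\[
\begin{pmatrix}0&M^p(y)\\ \overline{M^p(y)}&0\end{pmatrix},\qquad M^p(y)=\sum_{j\equiv p\ (2)}\kappa_j\,k(4^{-j}|y|)\,e^{-i\xi_j|y|}.
\]
As a real $8\times8$ matrix, $N$ is symmetric, even and smooth. Since $\kappa_j\le C8^{-j}\rho_{j+1}^{-5}$, we have
\[
\int(1+|y|)^\alpha\|N\|\,dy\le C\sum_j4^{j(\alpha-1/2)}e^{5\sqrt{j+1}}<\infty\qquad(\alpha<\tfrac12).
\]

\emph{The convolutions.} Along the curve $(s(x),w(x))$, put $Y^p=M^p*(a^pw^2)$ and $Z^p=\overline{M^p}*(\overline{b^p}w)$. The equation involves $Y^p$ only on the windows $I_j$ with $j\equiv p$, and $Z^p$ only on the other windows. So only windows of opposite parity interact.

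For $l\ge j+3$ we have $I_l-I_j\subset4^{l-1}[3.7,4.2]$, where $N$ vanishes. Also $I_{j+1}-I_j=4^j[\frac{11}4,\frac{13}4]$. On this set $M^p$ equals $\kappa_je^{-i\xi_j|y|}$ if $p\equiv j$, and it vanishes otherwise. Let $p\equiv j$. Using $2\xi_{j+1}=\xi_j$ and $\int\bar b_jr_j=i\tau_j/\theta_j$, we obtain
\begin{align*}
Y^p(x)&=\kappa_je^{i\xi_jx}\int a_{j+1}r_{j+1}^2=\theta_je^{i\xi_jx} &&\text{on }I_j,\\
Z^p(x)&=\kappa_je^{i\xi_jx}\int\bar b_jr_j=\frac{i\tau_j}{\rho_{j+1}R_{j+1}}e^{i\xi_jx} &&\text{on }I_{j+1}.
\end{align*}

\emph{The equation for $w$.} It reads
\[
w'+\sum_p\big(b^pY^p+2a^p\bar wZ^p\big)+e=0 .
\]
Outside the windows all terms vanish. On $I_j$ with $j\ge1$, the left side is
\[
e^{i\xi_jx}\,\frac{ir_j}{R_j}\,\big(\xi_jR_j-\tau_j+2\tau_{j-1}\big),
\]
and on $I_0$ it is $e^{ix}ir_0(1-\tau_0/R_0+\gamma)$. Both vanish by \eqref{eq:tau}.

\emph{The equation for $s$.} Multiplied by $s'$, and with primes denoting derivatives in $x$, it reads
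\[
(s')^2+(F_0\circ s)'+\real(\overline{e'}w)+\sum_p\real\Big(\overline{Y^p}\,\overline{(b^p)'}\,w+\overline{Z^p}(a^p)'w^2\Big)=0 .
\]
Here $(a^p)'w=0$ and $\real(\overline{e'}w)=-\gamma r_0^2$, and the remaining sum equals $-\sum_jr_jr_j''$. So the equation holds if we define $F_0$ by
\[
(\partial_sF_0)(s(x))=\frac{1}{s'}\Big(\gamma r_0^2+\sum_jr_jr_j''-(s')^2\Big).
\]
The right side is flat. Its integral with respect to $s$ vanishes by the choice of $\gamma$. Hence $F_0$ is a smooth function on the circle.

Finally, regard $s$ as the polar angle in $\R^2$. Multiply $S$ and $F$ by a radial cutoff on $\R^2$ that equals $1$ near the unit circle and vanishes near the origin. Their radial derivatives vanish on the unit circle, so $u=(\cos s,\sin s,w)$ solves \eqref{eq:TW} in $\R^4$. It tends to $(1,0,0,0)$ at both ends.
\end{proof}

\section{Conley homology}\label{sec:homology}

We use the following facts about locally Lipschitz vector fields on Euclidean space \cite{Conley,CZ,Salamon}. For an isolated invariant set $\calK$, let $\CH_*(\calK)$ be the reduced homology of its Conley index. Over a field it has finite total dimension.
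\begin{enumerate}
\item[(C1)] A continuous family of vector fields, indexed by $\lambda\in[0,1]$, generates a flow on $[0,1]\times\R^n$. All slices of an isolated invariant set of this flow have the same index.
\item[(C2)] The index of a disjoint union is the wedge of the indices. Taking the product with a linear saddle having $m$ unstable directions suspends the index $m$ times.
\item[(C3)] In a Morse decomposition of $\calK$, the Morse sets in an interval, together with their connecting orbits, form an isolated invariant set. An attractor--repeller pair $(A,A^*)$ in $\calK$ gives an exact sequence
\[
\cdots\to\CH_{k+1}(A^*)\xrightarrow{\ \partial\ }\CH_k(A)\to\CH_k(\calK)\to\CH_k(A^*)\to\cdots .
\]
\end{enumerate}

\subsection{Isolating neighbourhoods}

The construction does not use the gradient structure, so we carry it out in general. Let $X=C(\R,\R^d)$, with locally uniform convergence. Let $X_R=\{u\in X:\|u\|_\infty\le R\}$, and let $X_{R,L}\subset X_R$ be the compact set of $L$-Lipschitz functions. For a bounded continuous map $f:X_R\to\R^d$, consider
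\begin{equation}\label{eq:FDE}
u'(x)+f(x\cdot u)=0 .
\end{equation}
Equation \eqref{eq:TW} is the case $f(u)=\Phi(u)(0)$, and we then write $\Phi$ for $f$.

\begin{definition}[Isolating neighbourhood]
Let $U\subset X$ be closed, with $|u(0)|\le R$ for all $u\in U$. Let $\Inv(U,f)$ be the set of solutions of \eqref{eq:FDE} all of whose translates lie in $U$. We call $U$ \emph{isolating} for $f$ if $\Inv(U,f)\subset\inter U$. For compact $B\subset\R^d$ we put $U_B=\{u\in X:u(0)\in B\}$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $U$ be isolating for $f$, and let $L\ge\sup|f|$. For small $\eps>0$, the set $U$ is isolating for every member of the convex set
\[
\calO_{L,\eps}(f)=\Big\{\tilde f\in C(X_R,\R^d):\ \sup_{X_R}|\tilde f|\le L,\ \max_{X_{R,L}}|\tilde f-f|<\eps\Big\}.
\]
We call such pairs $(L,\eps)$ admissible.
\end{lemma}

\begin{proof}
Otherwise there are $f_n\in\calO_{L,1/n}(f)$ and $u_n\in\Inv(U,f_n)\setminus\inter U$. All translates of $u_n$ lie in $X_{R,L}$. Hence a subsequence converges in $C^1_{\rm loc}$ to an element of $\Inv(U,f)\setminus\inter U$, a contradiction.
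\end{proof}

\subsection{Finite-dimensional models}

Call $f$ \emph{rational} if it has a presentation
\[
f(u)=P\Big(u(0),\ \int_0^\infty e^{-\Lambda y}\sigma(u(-y))\,dy,\ \int_0^\infty e^{-\Lambda y}\sigma(u(y))\,dy\Big).
\]
Here $P$ and $\sigma:\R^d\to\R^m$ are locally Lipschitz, and $\Lambda$ is a positive diagonal $m\times m$ matrix. By variation of constants, the bounded solutions of \eqref{eq:FDE} then correspond bijectively to the bounded solutions of
\begin{equation}\label{eq:ODE}
u'=-P(u,p,q),\qquad p'=-\Lambda p+\sigma(u),\qquad q'=\Lambda q-\sigma(u).
\end{equation}
Let $\calK\subset\R^{d+2m}$ be the union of the orbits that correspond to $\Inv(U,f)$.

\begin{lemma}\label{lem:ODE}
Let $(P_\lambda,\sigma_\lambda)$ be a continuous family of presentations, locally Lipschitz uniformly in $\lambda\in[0,1]$, with $\Lambda$ fixed. Suppose that $U$ is isolating for each of them. Then $\bigcup_\lambda\{\lambda\}\times\calK_\lambda$ is an isolated invariant set. In particular the index of $\calK_\lambda$ is defined and is independent of $\lambda$.
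\end{lemma}

\begin{proof}
Choose $\rho>\|\Lambda^{-1}\|\max_{\lambda,\,|z|\le R}|\sigma_\lambda(z)|$. Cut off the vector fields outside a neighbourhood of $\{|u|\le R,\ |p|,|q|\le\rho\}$, so that they are complete. The $u$-component $\pi_\lambda(y)\in X$ of the orbit through $y=(u_0,p_0,q_0)$ is continuous in $(\lambda,y)$. Hence the set
\[
\{(\lambda,y):\ \pi_\lambda(y)\in U,\ |p_0|,|q_0|\le\rho\}
\]
is compact. Its maximal invariant subset is $\bigcup_\lambda\{\lambda\}\times\calK_\lambda$. On this subset $\pi_\lambda(y)\in\inter U$ and $|p_0|,|q_0|<\rho$, so it lies in the interior. Now apply (C1).
\end{proof}

\begin{lemma}\label{lem:dense}
For any $L$ and $\eps>0$ there is a rational $\tilde f$ with $\sup|\tilde f|\le\sup|f|$ and $|\tilde f-f|<\eps$ on $X_{R,L}$.
\end{lemma}

\begin{proof}
The functions $e^{-jy}$, $j\ge1$, span a dense subspace of $L^1(0,\infty)$. This follows from Weierstrass' theorem after substituting $t=e^{-y}$. Hence the components of the continuous functionals $\int_0^\infty e^{-jy}u(\pm y)\,dy$ separate the points of $X_{R,L}$. By the Stone--Weierstrass theorem, polynomials in finitely many of them approximate $f$ uniformly on $X_{R,L}$. Compose such a polynomial with the nearest point projection onto the closed ball of radius $\sup|f|$.
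\end{proof}

\subsection{The homology and its continuation}

A \emph{model} of $(U,f)$ is a rational member of $\calO_{L,\eps}(f)$, for some admissible $(L,\eps)$. Choose a model and a presentation of it, and define
\[
\calH_k(U,f)=\CH_{k+m}(\calK),\qquad k\in\Z .
\]

\begin{theorem}\label{thm:homology}
Up to isomorphism, $\calH_*(U,f)$ is independent of these choices. Moreover:
\begin{enumerate}
\item[(1)] Suppose that $(\lambda,u)\mapsto f_\lambda(u)$ is bounded and continuous on $[0,1]\times X_R$, and that $U$ is isolating for each $f_\lambda$. Then $\calH_*(U,f_0)\cong\calH_*(U,f_1)$.
\item[(2)] If $f(u)=P(u(0))$ with $P$ locally Lipschitz, and $U_B$ is isolating, then $\calH_*(U_B,f)$ is the Conley homology of the invariant set of $z'=-P(z)$ in $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that we add $m'$ components to $\sigma$ on which $P$ does not depend. Scaling these components to zero does not change the functional. It deforms \eqref{eq:ODE} into the product of the original system and a linear saddle with $m'$ unstable directions. By Lemma \ref{lem:ODE} and (C2), $\calH_*$ is unchanged.

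Two presented models in the same $\calO_{L,\eps}(f)$ can therefore be given the same $\sigma$ and $\Lambda$, by taking direct sums. Interpolating linearly between the two maps $P$ keeps us in $\calO_{L,\eps}(f)$. So Lemma \ref{lem:ODE} shows that the groups agree. By Lemma \ref{lem:dense}, any two admissible sets $\calO_{L,\eps}(f)$ have a model in common. This proves independence.

For (1), let $L$ bound the whole family and let $(L,\eps)$ be admissible for $f_{\lambda_0}$. For $\lambda$ near $\lambda_0$ we have $\calO_{L,\eps/2}(f_\lambda)\subset\calO_{L,\eps}(f_{\lambda_0})$, so the two functionals have a common model. Thus the groups are locally constant in $\lambda$. For (2), take $f$ as its own model, with $m=0$.
\end{proof}

The same proof shows that the $m$-fold desuspension of the Conley index of $\calK$ is a well-defined stable homotopy type.

\section{A Morse isomorphism}\label{sec:iso}

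We return to \eqref{eq:TW}. The following notion is taken from \cite[Definition 8.1]{BvdB}.

\begin{definition}[Isolating block]
A compact $d$-dimensional $C^1$ manifold with corners $B\subset\R^d$ is an \emph{isolating block} if each face is an exit face or an entrance face. A face with outward normal $n$ is an \emph{exit face} if $-\Phi(u)(0)\cdot n(u(0))>0$ for every continuous $u:\R\to B$ with $u(0)$ on that face. It is an \emph{entrance face} if this quantity is always negative. The union of the exit faces is denoted by $B_-$.
\end{definition}

A $C^1$ curve in $B$ is tangent to every face that it touches. So no solution in $B$ touches $\partial B$, and $U_B$ is isolating.

\begin{theorem}\label{thm:iso}
For every isolating block $B$ and any coefficients, $\calH_*(U_B,\Phi)\cong H_*(B,B_-)$.
\end{theorem}

\begin{proof}
Let $\Phi_\lambda$ be the nonlinearity with kernel $\lambda\mu+(1-\lambda)\tmu\delta_0$. If $\bar u$ is the constant curve with value $u(0)$, then
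\[
\Phi_\lambda(u)(0)=\lambda\Phi(u)(0)+(1-\lambda)\Phi(\bar u)(0).
\]
If $u$ takes values in $B$, so does $\bar u$. Hence $B$ is an isolating block for every $\Phi_\lambda$, with the same exit set. Since $\Phi_0=G^{-1}\nabla h$ is local, Theorem \ref{thm:homology} identifies $\calH_*(U_B,\Phi)$ with the Conley homology of the negative gradient flow of $h$ in $B$. For that flow, $B$ is a classical isolating block with exit set $B_-$.
\end{proof}

\begin{corollary}\label{cor:floer}
Let $\Phi$ satisfy the hypotheses of \cite{BvdB}, and let $B$ be an isolating block in the sense of that paper, with associated trajectory neighbourhood $E(B)$. Then
\[
\HCF_*(E(B),\Phi;\Z_2)\cong H_*(B,B_-;\Z_2)\cong\calH_*(U_B,\Phi;\Z_2).
\]
\end{corollary}

\begin{proof}
We use three results of \cite{BvdB}. First, $E(B)$ is an isolating trajectory neighbourhood whenever $B$ is a block (Lemma 8.2). Second, $\HCF_*$ is invariant under homotopies that are uniformly continuous in the supremum norm and keep $E(B)$ isolating (Theorem 7.12). Third, the first isomorphism above holds for local gradient equations (Theorem 8.3). The family $\Phi_\lambda$ from the previous proof is such a homotopy, and it ends at the local gradient $G^{-1}\nabla h$.
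\end{proof}

\section{Application to the existence of fronts}\label{sec:application}

From now on the coefficients form a field, and $U$ is isolating for \eqref{eq:TW}. Let $Z$ be the set of constant solutions in $U$. A front \emph{in $U$} is one that belongs to $\Inv(U,\Phi)$. We assume neither (T) nor that $h$ is Morse.

For an isolated critical point $z$, let $c_k(z)$ be the dimension of $\CH_k(\{z\})$ for the negative gradient flow of $h$. If $z$ is hyperbolic, then $c_k(z)=1$ when $k$ is its Morse index, and $c_k(z)=0$ otherwise.

\subsection{Gradient-like models}

\begin{lemma}\label{lem:kernels}
There are kernels $\mu_n=M_n\delta_0+N_n\,dy$ satisfying {\rm($\mu$)}, with bounded total variation and $\mu_n(\R)=\tmu$, such that:
\begin{enumerate}
\item[(1)] for $y>0$, $N_n(y)$ is a finite sum $\sum_jA_{n,j}e^{-jy}$;
\item[(2)] $\|\mu_n*v-\mu*v\|_\infty\to0$, uniformly for $v$ in bounded subsets of $W^{1,\infty}$.
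\end{enumerate}
\end{lemma}

\begin{proof}
Convolve $\mu$ with an even mollifier supported in $[-1/n,1/n]$. This preserves ($\mu$) and $\tmu$, does not increase the total variation, and changes $\mu*v$ by $O(\|v'\|_\infty/n)$. Approximate the resulting density within $1/n$ in $L^1(0,\infty)$ by a sum of exponentials, and extend it by $N_n(-y)=N_n(y)^T$. Finally put $M_n=\tmu-\int N_n$, which is symmetric and $O(1/n)$.
\end{proof}

Let $\Phi_n$ be the nonlinearity with kernel $\mu_n$. The $\Phi_n$ are rational and uniformly bounded on $X_R$, and they converge to $\Phi$ uniformly on each $X_{R,L}$. So for large $n$ they are models of $(U,\Phi)$. Suppressing $n$ in $A_{n,j}$ and $M_n$, consider for $\lambda\in[0,1]$ the system
\begin{equation}\label{eq:model}
\begin{split}
-G(u)u'&=DS(u)^T\Big(\big(\lambda^2M+(1-\lambda^2)\tmu\big)S(u)+\lambda\sum_j(A_jp_j+A_j^Tq_j)\Big)+\nabla F(u),\\
p_j'&=-jp_j+\lambda S(u),\qquad q_j'=jq_j-\lambda S(u).
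\end{split}
\end{equation}
It presents the kernel $\lambda^2\mu_n+(1-\lambda^2)\tmu\delta_0$. At $\lambda=0$ it is the product of the negative gradient flow of $h$ and a linear saddle. Let $\calK_n$ be the invariant set determined by $U$ at $\lambda=1$. We shift all degrees by the unstable dimension of the saddle, so that $\CH_*(\calK_n)=\calH_*(U,\Phi)$. We record three properties.

\begin{enumerate}
\item[(a)] For every $\lambda$, the rest points of \eqref{eq:model} correspond to the critical points of $h$. By Theorem \ref{thm:dichotomy}(2), every other bounded orbit is a front with energy $h_--h_+$.

\item[(b)] If $z$ is an isolated critical point, the corresponding rest point is an isolated invariant set with Betti numbers $c_k(z)$. Indeed, let $O$ be a closed ball about $z$ containing no other critical point. By (a), $z$ is the only solution with values in $O$, for every $\lambda$. Now apply Lemma \ref{lem:ODE} to $U_O$, and use (C2).

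\item[(c)] Let such a $z$ lie in an isolated invariant set $\calK'\subset\calK_n$, and suppose that it is not an end state of any front in $\calK'$. Then $z$ is an isolated point of $\calK'$, so its index splits off by (C2). Otherwise other points of $\calK'$ would converge to $z$. Their orbits would leave an isolating neighbourhood of $z$, forwards or backwards, after longer and longer times. A limit of the exit points would lie on a nonconstant orbit of $\calK'$ that tends to $z$ in one direction.
\end{enumerate}

The next lemma passes from the models to \eqref{eq:TW}. In view of Theorem \ref{thm:pulse}, we must allow for limits that are pulses.

\begin{lemma}\label{lem:extract}
Let $z$ be an isolated critical point and let $\ell<\infty$. Suppose that, for infinitely many $n$, the set $\Inv(U,\Phi_n)$ contains a front $u_n$ leaving $z$ with $\calE(u_n)\le\ell$. Then there is a front in $U$ leaving $z$ with energy at most $\ell$. The same holds with ``arriving at'' in place of ``leaving''.
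\end{lemma}

\begin{proof}
We pass to subsequences without comment. Any sequence of translates of the $u_n$ converges in $C^1_{\rm loc}$ to some $w\in\Inv(U,\Phi)$, and $\calE(w)\le\ell$ by Fatou's lemma. Let $O$ be a closed ball about $z$ containing no other critical point. Each $u_n$ eventually leaves $O$. The set $\{w\in\Inv(U,\Phi):w(0)\in\partial O\}$ is compact and contains no constants. By lower semicontinuity, $\calE\ge\delta$ on this set, for some $\delta>0$.

Let $x_n^1$ be the first point at which $u_n$ meets $\partial O$, and let $w^1=\lim x_n^1\cdot u_n$. Then $w^1$ takes values in $O$ on $(-\infty,0]$. By Lemma \ref{lem:compact}, $\alpha(w^1)=\{z\}$. If $z\notin\omega(w^1)$, then $w^1$ is the required front.

Otherwise $\omega(w^1)=\{z\}$ by connectedness, so $w^1([T,\infty))\subset\inter O$ for some $T$. Let $x_n^2$ be the first point after $x_n^1+T$ at which $u_n$ meets $\partial O$. Then $x_n^2-x_n^1\to\infty$. Hence $w^2=\lim x_n^2\cdot u_n$ also takes values in $O$ on $(-\infty,0]$, and $\alpha(w^2)=\{z\}$.

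Continue in this way. After $k$ steps, Fatou's lemma on disjoint intervals gives $k\delta\le\sum_i\calE(w^i)\le\ell$. So the process stops, and its last term is a front. The statement about arriving follows by reversing $x$.
\end{proof}

By (a), the energy hypothesis always holds with $\ell$ equal to the oscillation of $h$ on $\{|z|\le R\}$.

\subsection{Detection of fronts}

Suppose for the moment that $Z$ is finite. Its points are then isolated critical points, since $Z\subset\inter U$. By (a), they form a Morse decomposition of $\calK_n$, ordered by $h$. For an interval $J\subset\R$, let $\calK_n^J$ be the union of the orbits in $\calK_n$ with $h_\pm\in J$. Let $Z^-(a,\ell)$ be the set of $z\in Z$ with $h(z)=a$ that are left by a front in $U$ of energy at most $\ell$. Define $Z^+(a,\ell)$ in the same way, using arriving fronts.

\begin{lemma}\label{lem:rank}
Let $Z$ be finite, and fix $a\in\R$ and $\ell>0$. For large $n$,
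\begin{align*}
\rank\big(\partial:\CH_{k+1}(\calK_n^{\{a\}})\to\CH_k(\calK_n^{[a-\ell,a)})\big)&\le\sum_{z\in Z^-(a,\ell)}c_{k+1}(z),\\
\rank\big(\partial:\CH_{k+1}(\calK_n^{(a,a+\ell]})\to\CH_k(\calK_n^{\{a\}})\big)&\le\sum_{z\in Z^+(a,\ell)}c_k(z).
\end{align*}
\end{lemma}

\begin{proof}
Let $h(z)=a$ and $z\notin Z^-(a,\ell)$. By (a), no front of $\calK_n^{[a-\ell,a]}$ arrives at $z$. By (a) and Lemma \ref{lem:extract}, none leaves $z$ once $n$ is large. So by (c), deleting all such $z$ removes the same summand from $\CH_*(\calK_n^{[a-\ell,a]})$ and from $\CH_*(\calK_n^{\{a\}})$.

In a finite exact sequence, the ranks of the maps are determined by the dimensions of the terms. Hence the deletion does not change the rank of $\partial$. After the deletion, the domain of $\partial$ has dimension $\sum_{z\in Z^-(a,\ell)}c_{k+1}(z)$, by (b). The second inequality follows in the same way from $\calK_n^{[a,a+\ell]}$.
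\end{proof}

\begin{theorem}\label{thm:forcing}
Let $U$ be isolating for \eqref{eq:TW}, and put $\beta_k=\dim\calH_k(U,\Phi)$.
\begin{enumerate}
\item[(1)] Let $Z_0\subset Z$ be a finite set of isolated critical points, none of which is an end state of a front in $U$. Then $\sum_{z\in Z_0}c_k(z)\le\beta_k$ for every $k$. In particular, if $Z$ contains $n_k$ hyperbolic points of index $k$, then
\[
2\cdot\#\{\text{fronts in $U$, modulo translation}\}\ \ge\ \sum_k\max\{0,n_k-\beta_k\}.
\]
\item[(2)] Suppose that $Z$ is finite. Let $Z^-$ be the set of its points that a front in $U$ leaves, and $Z^+$ the set at which a front in $U$ arrives. There are integers $Q_k\ge0$, almost all zero, such that
\[
\sum_{z\in Z}c_k(z)=\beta_k+Q_k+Q_{k-1},\qquad \sum_{z\in Z^-}c_{k+1}(z)\ge Q_k,\qquad \sum_{z\in Z^+}c_k(z)\ge Q_k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:extract}, for large $n$ no point of $Z_0$ is an end state of a front in $\calK_n$. By (b) and (c), the homologies of these points form a direct summand of $\CH_*(\calK_n)$. So at least $n_k-\beta_k$ hyperbolic points of index $k$ are end states. Each front has at most two end states.

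(2) Take $\ell$ larger than the oscillation of $h$ on $Z$, and take $n$ large. Let $r_k(a)$ be the first rank in Lemma \ref{lem:rank}. By (C3),
\[
\dim\CH_k(\calK_n^{(-\infty,a)})+\sum_{z\in Z,\ h(z)=a}c_k(z)=\dim\CH_k(\calK_n^{(-\infty,a]})+r_k(a)+r_{k-1}(a).
\]
Summing over $a\in h(Z)$ gives the identity, with $Q_k=\sum_ar_k(a)$. The lemma then gives the first inequality. Filtering $\calK_n$ from above gives the same identity, with $Q_k$ replaced by the sum of the second ranks. The identity determines the $Q_k$ uniquely, so the second inequality follows too.
\end{proof}

On a block we can say which states are involved. Suppose that $h$ has finitely many critical points in the isolating block $B$, and put
\[
B^t=B_-\cup\{z\in B:h(z)\le t\}.
\]
For regular values $s<t$, the pair $(B^t,B^s)$ is an index pair for the orbits of the negative gradient flow in $B$ with $h_\pm\in(s,t)$. The spaces $H_k(B^t,B_-)$ are therefore finite-dimensional, and they change only at critical values. With the maps induced by inclusion, they split into a direct sum of interval modules \cite{ZC}. These intervals are the \emph{$k$-bars} of $h$. They do not depend on the wave speed, and they depend on the kernel only through $\tmu$.

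\begin{theorem}\label{thm:bars}
Let $B$ be an isolating block containing finitely many critical points, and let $U=U_B$. For all $a\in\R$, $\ell>0$ and $k$,
\begin{align*}
\sum_{z\in Z^-(a,\ell)}c_{k+1}(z)&\ge\#\{k\text{-bars of length at most $\ell$ that end at }a\},\\
\sum_{z\in Z^+(a,\ell)}c_k(z)&\ge\#\{k\text{-bars of length at most $\ell$ that begin at }a\}.
\end{align*}
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{thm:iso}, $U_B$ is isolating for the kernels $\lambda^2\mu+(1-\lambda^2)\tmu\delta_0$. By Lemma \ref{lem:stable} and compactness of $[0,1]$, it is isolating for \eqref{eq:model} for all $\lambda$, once $n$ is large. Lemma \ref{lem:ODE} gives an isolated invariant set of the parametrised flow. By (a), the arcs of rest points form a Morse decomposition of this set, ordered by $h$.

Now (C1)--(C3) show that $\CH_*(\calK_n^J)\cong H_*(B^t,B^s)$ whenever $s<t$ are regular values and $(s,t)$ contains the same critical values as $J$. Since dimensions determine ranks, the two ranks in Lemma \ref{lem:rank} equal those of the connecting maps
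\begin{align*}
H_{k+1}(B^{a+\eps},B^{a-\eps})&\to H_k(B^{a-\eps},B^{a-\ell-\eps}),\\
H_{k+1}(B^{a+\ell+\eps},B^{a+\eps})&\to H_k(B^{a+\eps},B^{a-\eps}),
\end{align*}
for small $\eps>0$.

The first map factors through $H_k(B^{a-\eps},B_-)$, where its image is spanned by the bars that end at $a$. Passing to $H_k(B^{a-\eps},B^{a-\ell-\eps})$ kills exactly the bars that begin before $a-\ell$. The second map factors through $H_k(B^{a+\eps},B_-)$, where its image is spanned by the bars that are present at $a+\eps$ and end by $a+\ell$. Passing to $H_k(B^{a+\eps},B^{a-\eps})$ kills exactly the bars that begin before $a$. So the two ranks are the stated numbers of bars.
\end{proof}

\begin{remark}
Take $\mu=0$, $G=1$, $h(z)=z^3-3z$ and $B=[-2,2]$. There are two hyperbolic states, the homology vanishes, and the only bar is $(-2,2)$. There is exactly one front, and its energy is $4$. Thus neither the factor $2$ in Theorem \ref{thm:forcing} nor the energy bound in Theorem \ref{thm:bars} can be improved in general.
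\end{remark}

\subsection{Neural field equations}

\begin{corollary}
In Example \ref{ex:neural}, let $\mu$ be any kernel satisfying {\rm($\mu$)}, and let $c\ne0$. With at most one exception, every hyperbolic homogeneous state is an end state of a front with speed $c$. An exceptional state is a local maximum of $h$. If there are finitely many homogeneous states, it is a global maximum.
\end{corollary}

\begin{proof}
After reflecting $x$ we may assume $c>0$. The profile equation is $cu'=u-\mu*\sigma(u)$. Every ball $B$ about the origin of radius greater than $|\mu|(\R)\sup|\sigma|$ is an isolating block with $B_-=\partial B$, and it contains all homogeneous states. By Theorem \ref{thm:iso}, $\beta_d=1$ and all other $\beta_k$ vanish. Theorem \ref{thm:forcing}(1) now gives the first two assertions.

Suppose that there are finitely many homogeneous states. Since $h$ decreases as the gradient flow leaves any such ball, it attains its global maximum inside $B$. No $d$-bar is bounded, because $c_{d+1}$ vanishes at every critical point in $\R^d$. So there is exactly one $d$-bar. For $t<\max h$ the set $B^t$ misses an interior point of $B$, so $H_d(B^t,\partial B)\to H_d(B,\partial B)$ is zero. Hence this bar begins at $\max h$.

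It follows from the exact sequence of the triple $(B^{a+\eps},B^{a-\eps},\partial B)$ that, at a level $a<\max h$, the number of $(d-1)$-bars ending at $a$ equals $\sum_{h(z)=a}c_d(z)$. By Theorem \ref{thm:bars} with $\ell$ large, a front leaves every hyperbolic local maximum at that level.
\end{proof}

\end{document}
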